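\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rqe}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\deq}{\overset{\mathcal L}{=}}

\title[Persistence bounds for stationary increment processes]{A short proof of the persistence bounds for stationary increment processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the general upper and lower bounds of Aurzada, Guillotin-Plantard and P\`ene for the persistence probability of a centered process with stationary increments. All cases of their result follow from moment estimates for one random variable, the negative part of the running maximum. The proof also yields lower bounds that need only the growth of the expected maximum and the tail of one increment. For random walks in random sceneries, this improves their exponent.
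\end{abstract}

\maketitle

\section{Introduction}

The persistence problem for a real process $Z=(Z_n)_{n\ge0}$ asks how fast
\[
\PP(Z_n^*\le a),\qquad\text{where}\quad Z_n^*:=\max_{1\le j\le n}Z_j,
\]
tends to zero for a fixed level $a$. Typically the answer is $n^{-\theta+o(1)}$, and $\theta$ is called the persistence exponent. The mathematical literature is surveyed in \cite{AS}, and the physical one in \cite{BMS}.

Fluctuation theory answers the question for random walks. For fractional Brownian motion, Molchan \cite{Molchan} found the exponent by means of an exponential functional; see \cite{Aurzada} for a refinement and \cite{Moench} for exact asymptotics in the rough case. Aurzada, Guillotin-Plantard and P\`ene \cite{AGP} then treated general centered processes with stationary increments. They bounded the persistence probability from above and from below in terms of $\EE[Z_n^*]/n$, and their bounds were later applied to Hermite processes in \cite{AM}. The difficult half is the lower bound. Its proof in \cite{AGP} enumerates the records of the reversed path in a block of times, compares their number with a difference of two maxima, and estimates this difference on the event that the block contains no large downward jump.

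The aim of this note is to prove both bounds (Theorems 2 and 4 of \cite{AGP}; we use the numbering of the corrected arXiv version) under the same hypotheses and without any path decomposition. We study the single variable
\[
Y_n:=\max(0,-Z_n^*),
\]
which is positive exactly when $Z_n^*<0$. Shifting time by one step determines its mean and bounds its higher moments. The upper bound is then Markov's inequality. For the lower bound we cut $Y_n$ at a height $b$ and check that the part above $b$ does not carry the whole mean.

The formula $\EE[Y_n]=\EE[Z_{n+1}^*]-\EE[Z_n^*]$ is not new. Up to sign conventions it is the integrated form of \cite[Lemma 2.1]{LS}, where Lyu and Sivakoff use it to study persistence probabilities integrated over the level and skip-free walks. The concavity it implies is known in queueing theory \cite{KSv}, and Molchan's argument has an analogous step for the exponential functional. The formula settles the upper bound and the case of bounded increments. Our contribution is the treatment of unbounded increments, through the moment bound \eqref{eq:moment} and the one-increment estimate \eqref{eq:assoc}. As in \cite{AGP}, we use H\"older's inequality in one case and positive association in the other.

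Section~\ref{sec:general} contains the general results and their proofs, which are self-contained. Sections~\ref{sec:gauss} and~\ref{sec:rwrs} give brief applications to Gaussian processes and to random walks in random sceneries.

\section{General results}\label{sec:general}

Throughout, $Z$ is centered and has stationary increments: $\EE[Z_n]=0$ for all $n$, and $(Z_{k+n}-Z_k)_{n\ge0}\deq(Z_n)_{n\ge0}$ for all $k\ge0$. In particular $Z_0=0$. We exclude the case $Z_1=0$ a.s. We write $x^\pm:=\max(0,\pm x)$ and
\[
X_n:=Z_n-Z_{n-1},\qquad m_n:=\EE[Z_n^*],\qquad Y_n:=(Z_n^*)^-,\qquad W_n:=Z_n^*-Z_n.
\]
Then $W_n\ge0$, $\EE[W_n]=m_n$, and $m_n\ge m_2=\EE[Z_1^-]>0$ for $n\ge2$. Since $Z_n^*$ is nondecreasing,
\begin{equation}\label{eq:mono}
Z_1^-=Y_1\ge Y_2\ge\dots\ge0.
\end{equation}
Both bounds rest on the following lemma.

\begin{lem}\label{lem:shift}
For $1\le n<N$ and $p\ge1$,
\begin{align}
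(N-n)\,\EE[Y_n]&\ge m_N-m_n,\label{eq:mean}\\
n\,\EE[Y_n^p]&\le \EE[W_N^p].\label{eq:moment}
\end{align}
\end{lem}

\subsection{Upper bound for the persistence probability}

\begin{thm}[{\cite[Theorem 2]{AGP}}]\label{thm:upper}
For all $a>0$ and $n\ge1$,
\[
\PP(Z_n^*\le-a)\le\frac{m_{n+1}}{an}.
\]
\end{thm}

\subsection{Lower bounds for the persistence probability}
One case of the lower bound uses the following hypothesis.
\begin{itemize}
\item[(A)] There is a $\sigma$-algebra $\mathcal F_0$ such that, conditionally on $\mathcal F_0$, the increments $X_j$ are positively associated and each has the unconditional law of $Z_1$.
\end{itemize}
Positive association \cite{EPW} means that
$\EE[fg\mid\mathcal F_0]\ge\EE[f\mid\mathcal F_0]\,\EE[g\mid\mathcal F_0]$
whenever $f$ and $g$ are bounded, coordinatewise nondecreasing functions of finitely many increments. By monotone convergence, ``bounded'' may be replaced by ``nonnegative''.

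\begin{thm}[{\cite[Theorem 4]{AGP}}]\label{thm:lower}
Let $\varepsilon>0$, write $k:=\lfloor\varepsilon n\rfloor$ and $N:=n+k$, and suppose that
\begin{equation}\label{eq:growth}
\rho:=\liminf_{n\to\infty}\frac{m_N}{m_n}>1.
\end{equation}
\begin{itemize}
\item[(i)] If $Z_1\ge-b$ a.s., then
\[
\liminf_{n\to\infty}\frac{\varepsilon n}{m_n}\,\PP(Z_n^*<0)\ge\frac{\rho-1}{b}.
\]
\end{itemize}
Next, let $(b_n)$ be positive numbers with $K:=\limsup_n n\,\PP(Z_1<-b_n)<\infty$, and suppose that {\rm(ii)} or {\rm(iii)} holds.
\begin{itemize}
\item[(ii)] For some $p>1$, $\ \kappa:=\limsup_n\|W_N\|_p/m_n<\infty$.
\item[(iii)] Hypothesis {\rm(A)} holds, and $\sigma:=\limsup_n\EE[M^+]/m_n<\rho$, where $M:=\max_{k<j\le N}Z_j$.
\end{itemize}
Then, for every sufficiently large integer $d$,
\[
\liminf_{n\to\infty}\frac{n\,b_{dn}}{m_n}\,\PP(Z_n^*<0)>0.
\]
The inequality $\sigma<\rho$ holds in particular if $1+\limsup_n\EE[Z_{k+1}^+]/m_n<\rho$.
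\end{thm}

The proof also gives lower bounds in which neither (ii) nor (iii) has to be checked.

\begin{coro}\label{cor:tail}
Suppose that \eqref{eq:growth} holds.
\begin{itemize}
\item[(a)] If $c_n>0$ and $\EE[(Z_1+c_n)^-]=o(m_n/n)$, then
\[
\liminf_{n\to\infty}\frac{\varepsilon n\,c_n}{m_n}\,\PP(Z_n^*<0)\ge\rho-1.
\]
\item[(b)] If $\|Z_1^-\|_r<\infty$ for some $r>1$, there is $c>0$ such that, for large $n$,
\[
\PP(Z_n^*<0)\ge c\,(m_n/n)^{1+\frac1{r-1}}.
\]
\end{itemize}
\end{coro}

As $m_n\ge m_2$, part (b) shows that $\PP(Z_n^*<0)\ge n^{-o(1)}\,m_n/n$ whenever \eqref{eq:growth} holds and $Z_1^-$ has moments of all orders.

\subsection{Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:shift}]
We have $Z_j^*+Y_j=\max(0,Z_j^*)$ and $Z_0=0$. Shifting time by one step therefore gives
\begin{equation}\label{eq:shift}
W_j+Y_j=\max_{0\le i\le j}(Z_i-Z_j)\deq\max_{0\le i\le j}(Z_{i+1}-Z_{j+1})=W_{j+1}.
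\end{equation}
Taking means, $\EE[Y_j]=m_{j+1}-m_j$. Summing over $n\le j<N$ and using \eqref{eq:mono} yields \eqref{eq:mean}. Since $(w+y)^p\ge w^p+y^p$ for $w,y\ge0$, \eqref{eq:shift} also gives $\EE[W_{j+1}^p]\ge\EE[W_j^p]+\EE[Y_j^p]$. By iteration and \eqref{eq:mono}, $\EE[W_N^p]\ge\sum_{j=1}^{N-1}\EE[Y_j^p]\ge n\,\EE[Y_n^p]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Markov's inequality and \eqref{eq:moment} with $p=1$ and $N=n+1$, we have $\PP(Y_n\ge a)\le\EE[Y_n]/a\le m_{n+1}/(an)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For any $b>0$ we have $Y_n\le b\,\ind_{\{Z_n^*<0\}}+(Y_n-b)^+$. Inserting this in \eqref{eq:mean} gives, for large $n$,
\begin{equation}\label{eq:cut}
\frac{\varepsilon n\,b}{m_n}\,\PP(Z_n^*<0)\ge\frac{m_N}{m_n}-1-\delta_n,
\qquad\text{where}\quad\delta_n:=\frac{k\,\EE[(Y_n-b)^+]}{m_n}.
\end{equation}

\emph{Case} (i). Here $Y_n\le Z_1^-\le b$, so $\delta_n=0$ and the claim follows.

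\smallskip
In the other two cases take $b=b_{dn}$ and put $q:=\PP(Z_1<-b)$, so that $\limsup_n nq\le K/d$. By \eqref{eq:cut}, it is enough to show that $\limsup_n\delta_n<\rho-1$ when $d$ is large.

\smallskip
\emph{Case} (ii). By \eqref{eq:mono}, $\PP(Y_n>b)\le q$. H\"older's inequality and \eqref{eq:moment} give
\[
n\,\EE[(Y_n-b)^+]\le n\,\|Y_n\|_p\,q^{1-1/p}\le\|W_N\|_p\,(nq)^{1-1/p}.
\]
Hence $\limsup_n\delta_n\le\varepsilon\kappa\,(K/d)^{1-1/p}$, which tends to $0$ as $d\to\infty$.

\smallskip
\emph{Case} (iii). Take $d>\varepsilon K$ and $n$ so large that $kq<1$. Raising the first $k$ increments to at least $-b$ turns $M$ into
\[
\widetilde M:=\sum_{j=1}^k\max(X_j,-b)+(M-Z_k).
\]
Since $M-Z_k\deq Z_n^*$ and $\EE[X_j]=0$, its mean is $m_n+k\,\EE[(Z_1+b)^-]$. On the event $G:=\{X_1,\dots,X_k\ge-b\}$ we have $\widetilde M=M$. Both $\widetilde M^+$ and $\ind_G$ are nondecreasing functions of the increments, and $\PP(G\mid\mathcal F_0)\ge1-kq$. Thus (A) gives
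\begin{equation}\label{eq:assoc}
\EE[M^+]\ge\EE[\widetilde M^+\ind_G]\ge(1-kq)\,\EE[\widetilde M^+]\ge(1-kq)\bigl(m_n+k\,\EE[(Z_1+b)^-]\bigr).
\end{equation}
By \eqref{eq:mono}, $(Y_n-b)^+\le(Z_1+b)^-$. Hence $\limsup_n\delta_n\le\sigma/(1-\varepsilon K/d)-1$, which tends to $\sigma-1<\rho-1$ as $d\to\infty$.

\smallskip
The final assertion holds because $M^+=M+M^-\le M+Z_{k+1}^-$, where $\EE[M]=m_n$ and $\EE[Z_{k+1}^-]=\EE[Z_{k+1}^+]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tail}]
For (a), take $b=c_n$ in \eqref{eq:cut}. Then $\delta_n\to0$, since $(Y_n-b)^+\le(Z_1+b)^-$. For (b), use \eqref{eq:mean}, \eqref{eq:mono} and H\"older's inequality:
\[
\frac{m_N-m_n}{\varepsilon n}\le\EE[Y_n]\le\EE\bigl[Z_1^-\ind_{\{Z_n^*<0\}}\bigr]\le\|Z_1^-\|_r\,\PP(Z_n^*<0)^{1-1/r}.\qedhere
\]
\end{proof}

\subsection{Remarks}
The first remark shows that the distinction of cases in Theorem~\ref{thm:lower} is there for a reason. The other two recall, for completeness, two companion results of \cite{AGP} whose proofs there are already short. None of them is used above.

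\begin{rqe}
The conclusion of Theorem~\ref{thm:lower} can fail if (ii) and (iii) are both dropped. Let $Z_n=\eta_n-\eta_0$, where the $\eta_j\ge0$ are i.i.d.\ with a continuous law and $\PP(\eta_0>x)=1/(x\log^2x)$ for large $x$. By symmetry, $\PP(Z_n^*<0)=1/(n+1)$. Splitting the integral $\int_0^\infty\PP(\max_{1\le j\le n}\eta_j>x)\,dx$ at $n(\log n)^{-3/2}$ shows that $m_n\sim n/\log n$, so \eqref{eq:growth} holds. The choice $b_n\sim n/\log^2n$ gives $K\le1$. However, $n\,b_{dn}\PP(Z_n^*<0)/m_n\sim d/\log n\to0$ for every $d$.
\end{rqe}

\begin{rqe}[Change of level, {\cite[Lemma 1]{AGP}}]
Assume (A), let $a\ge0$ and $h>0$, and put $l:=\lceil a/h\rceil+1$. The events $\{X_j\le-h\}$, $1\le j\le l$, and $\{\max_{1\le i\le n}(Z_{l+i}-Z_l)\le a\}$ are decreasing in the increments, and together they force $Z_{n+l}^*\le-h$. Therefore
\[
\PP(Z_1\le-h)^l\,\PP(Z_n^*\le a)\le\PP(Z_{n+l}^*\le-h)\le\PP(Z_n^*\le-h).
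\]
So, up to constants, the upper and lower bounds extend to every level $a\ge0$ and to every level $-h<0$ with $\PP(Z_1\le-h)>0$.
\end{rqe}

\begin{rqe}[Integer values, {\cite[Theorem 3]{AGP}}]
Let $Z$ be $\mathbb Z$-valued with stationary increments, not necessarily centered. Let $T_0$ be its first return time to $0$, and put $s_n:=\EE[\#\{Z_1,\dots,Z_n\}]$ and $s_0:=0$. The shift used in \eqref{eq:shift} gives $s_{n+1}=\EE[\#\{Z_0,\dots,Z_n\}]=s_n+\PP(T_0>n)$. By monotonicity, for $0\le l<n<N$,
\[
\frac{s_N-s_n}{N-n}\le\PP(T_0>n)\le\frac{s_n-s_l}{n-l}.
\]
The choice $l=0$ gives $\PP(T_0>n)\le s_n/n$. The choice $N=\lfloor yn\rfloor$ gives a lower bound of the same order if $\liminf_n s_{\lfloor yn\rfloor}/s_n>1$. If $(s_n)$ is regularly varying with index $\gamma>0$, take also $l=\lfloor xn\rfloor$ and let $x\uparrow1$ and $y\downarrow1$ to get $\PP(T_0>n)\sim\gamma s_n/n$. If moreover $Z$ is symmetric with steps in $\{-1,0,1\}$, it cannot change sign before $T_0$, so $\PP(Z_n^*\le-1)=\frac12\PP(T_0>n)$.
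\end{rqe}

\section{Gaussian sequences and fractional Brownian motion}\label{sec:gauss}

Let $Z_1$ be standard Gaussian, and let $(m_n)$ be regularly varying with index $H>0$. Then \eqref{eq:growth} holds for every $\varepsilon>0$, with $\rho=(1+\varepsilon)^H$. For $c_n=\sqrt{2\log n}$ we have $\EE[(Z_1+c_n)^-]\le e^{-c_n^2/2}=1/n=o(m_n/n)$. Applying Corollary~\ref{cor:tail}(a) and letting $\varepsilon\downarrow0$, we obtain
\[
\PP(Z_n^*<0)\ge(H-o(1))\,\frac{m_n}{n\sqrt{2\log n}}.
\]
This is the order of the level-zero lower bound in \cite[Theorem 11]{AGP}, with an explicit constant. It applies to $Z_n=B_H(n)$, where $B_H$ is fractional Brownian motion, because $m_n\sim n^H\,\EE[\sup_{[0,1]}B_H]$ by self-similarity and dominated convergence.

\section{Random walks in random sceneries}\label{sec:rwrs}

Let $Z_n=\sum_{i=1}^n\xi_{S_i}$, where $S$ is a random walk on a lattice and $(\xi_x)$ is an independent i.i.d.\ field, centered and of finite positive variance \cite{KS}. For this application we take as input the asymptotics of the expected maximum. For the walks considered in \cite[Section 4]{AGP}, Proposition 14 there gives $m_n\sim Ca_n$ with $C>0$. Depending on the walk, $a_n$ is $\sqrt n$, $\sqrt{n\log n}$ or $n^{1-1/(2\alpha)}$ with $\alpha\in(1,2]$.

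Thus \eqref{eq:growth} holds, and $Z_1\deq\xi_0$. If $\|\xi_0^-\|_r<\infty$ for some $r\ge2$, Corollary~\ref{cor:tail}(b) gives $c>0$ such that, for large $n$,
\[
\PP(Z_n^*<0)\ge c\,(a_n/n)^{1+\frac1{r-1}}.
\]
The exponent obtained in \cite[Proposition 15]{AGP} is $1+2/r$. The two agree for $r=2$, and the bound above is strictly better for every $r>2$.

\end{document}
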